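\documentclass[aps,prl,amsmath,amssymb,twocolumn,10pt]{revtex4}
\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\curl}{\nabla\times}
\newcommand{\eq}[1]{Eq.~(\ref{eq:#1})}

\begin{document}

\title{An Ohmic Casimir Analog Computer for Dispersive Materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Casimir force between dielectric or lossy metallic bodies of any shape, at any temperature, can be computed from antenna measurements on scale models made only of ordinary conductors. An accuracy $\delta$ is reached with $O(\ln^2(1/\delta))$ models and as many real frequencies, using stable weights that depend on neither the geometry nor the materials. For bodies of a single material with permittivity at most $R$, one library of $O(\ln(1/\delta))$ models serves every such material. We prove a matching lower bound on the size of this library, including its leading constant for every $R$.
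\end{abstract}

\maketitle

The Casimir force~\cite{casimir} is a quantum effect, but it is fixed by the classical electromagnetic Green's function (GF) of the interacting bodies~\cite{Lifshitz}. Rodriguez, McCauley, Joannopoulos and Johnson~\cite{RMJJ} turned this fact into a proposal for a Casimir analog computer (CAC). They observed that a conducting fluid at real frequencies reproduces the GF along a complex-frequency contour, so that a metal model immersed in salt water can give the force between perfect metals. The same correspondence underlies time-domain computations at zero and nonzero temperature~\cite{time,Pan}. For real materials, however, their CAC requires model bodies with a specially engineered dispersion, which they identified as the hardest case and a possible task for metamaterials. The restriction to a finite bandwidth was also supported by examples and not by an error bound. Here we remove both limitations. A few models with \emph{frequency-independent conductivities} determine the force for arbitrary dispersion and temperature, with errors bounded uniformly in the geometry. For bodies of one material we also determine, asymptotically, how many models are necessary.

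In this letter, we first recall the stress-tensor (ST) formula and show that an antenna of finite size measures its integrand exactly. We then treat separately the two places where frequency enters, the wave equation and the permittivity. The first is handled by a Poisson integral and the second by interpolation between models. Next we construct pairs of geometries that no smaller set of models can distinguish, and finally we consider a practical realization. Several of our tools come from other fields. Analyticity in the material contrast is the basis of the Bergman--Milton theory of composites~\cite{BM}. Mattei, Milton and Putinar~\cite{MMP} used it to obtain geometry-independent linear relations among responses at different contrasts, which is the closest precedent that we know for our interpolation step. Zolotarev's rational functions are a standard means of approximating resolvents~\cite{Krylov}.

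We set $\hbar=c=k_B=1$ and consider local, reciprocal, nonmagnetic bodies in vacuum. Let $S$ be a closed, piecewise smooth surface of area $|S|$ around the body of interest, lying at least a distance $d$ from all matter. We take $d=1$, so that a force $|S|$ means $\hbar c|S|/d^4$. By passivity and the Kramers--Kronig relations, the permittivity at imaginary frequency $i\kappa$ is
\begin{equation}
\varepsilon_\kappa(\vec x)=\varepsilon_\infty(\vec x)+\int_0^\infty\frac{d\mu_{\vec x}(t)}{\kappa^2+t},
\label{eq:KK}
\end{equation}
with $\varepsilon_\infty\ge1$ and $\mu_{\vec x}\ge0$. It may be a symmetric tensor. We assume that it is bounded in $\vec x$ for each $\kappa>0$, but require no smoothness in $\vec x$.

By a \emph{profile} we mean a real symmetric tensor $m(\vec x)$, bounded above and below by positive constants, that equals $1$ within unit distance of $S$. For $z\notin(-\infty,0]$ let
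\begin{equation}
G(z;m)=(\curl\curl{}+z\,m)^{-1},
\end{equation}
and let $G^{\rm sc}=G(z;m)-G(z;1)$. Let $\Gamma(\vec x)$ be the kernel of the operator $\curl G^{\rm sc}\,\curl{}-zG^{\rm sc}$ at coincident points. The ST integrand for the force along a unit vector $\hat{\vec e}$ is
\begin{equation}
f(z;m)=\oint_S\hat{\vec e}\cdot\left[\Gamma-\tfrac12\operatorname{tr}\Gamma\right]\vec n\,dS ,
\label{eq:f}
\end{equation}
and the force at temperature $T$ is~\cite{Lifshitz}
\begin{equation}
F=Tf_0+\int_0^\infty f(\kappa^2;\varepsilon_\kappa)\,d\mathcal M_T(\kappa).
\label{eq:F}
\end{equation}
Here $f_0=\lim_{\kappa\to0}f(\kappa^2;\varepsilon_\kappa)$. The measure $d\mathcal M_0$ is $d\kappa/\pi$, while for $T>0$ it gives weight $2T$ to each positive Matsubara frequency $2\pi T,4\pi T,\ldots$. For every $T$ and every nonincreasing $g\ge0$,
\begin{equation}
\int_0^\infty g\,d\mathcal M_T\le\frac1\pi\int_0^\infty g\,d\kappa .
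\label{eq:mono}
\end{equation}

An \emph{ohmic model} of a profile $m$ is a system with conductivity $\sigma_0m(\vec x)$, where $\sigma_0$ is the conductivity of the surrounding fluid. At real frequency $\xi$ its GF is $G(-iy;m)$ with $y=\xi\sigma_0$. This neglects the displacement current, whose effect we bound below. Let $\varphi$ be constant on the ball of radius $a\le1$ about $\vec x\in S$ and zero elsewhere, with $\|\varphi\|_2=1$. For a unit vector $\vec e$, the impressed currents $\varphi\vec e$ and $\curl(\varphi\vec e)$ describe an electric antenna and a spherical coil. Their \emph{readings} are
\begin{equation}
Q^E=z\langle\varphi\vec e,G\varphi\vec e\rangle,\quad
Q^H=\langle\curl\varphi\vec e,G\,\curl\varphi\vec e\rangle .
\label{eq:Q}
\end{equation}
In terms of the measured self-impedances $Z^{E}$ and $Z^H$, these are $Q^E=\sigma_0Z^E$ and $Q^H=iZ^H/\xi$.

The readings obey bounds that do not involve the geometry. With $\mathcal K=m^{-1/2}\curl{}$, and using $m=1$ on the antenna,
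\begin{equation}
\begin{split}
Q^E&=\langle\varphi\vec e,z(\mathcal{KK}^\dagger+z)^{-1}\varphi\vec e\rangle,\\
1-Q^H&=\langle\varphi\vec e,z(\mathcal K^\dagger\mathcal K+z)^{-1}\varphi\vec e\rangle .
\end{split}
\label{eq:spec}
\end{equation}
By the spectral theorem, each line is an average of $z/(\lambda+z)$ over $\lambda\ge0$. Hence both readings lie in $[0,1]$ when $z>0$, and in the disk $|Q-\frac12|\le\frac12$ when $\Re z\ge0$. The two averages have modulus at most $\sqrt2$ when $|\arg z|\le3\pi/4$.

The size of the antenna need not cause any error. Within unit distance of $S$, a scattered field satisfies $\curl\curl\vec u+z\vec u=0$. It is therefore divergence free, and both it and its curl satisfy $\nabla^2\vec u=z\vec u$. The average of such a field over a ball of radius $a$ is its central value times $\Phi(a\sqrt z)$, where
\begin{equation}
\Phi(k)=\frac{3(k\cosh k-\sinh k)}{k^3}=\prod_{j\ge1}\Big(1+\frac{k^2}{x_j^2}\Big)
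\end{equation}
and the $x_j$ are the positive roots of $\tan x=x$. By reciprocity the same holds in the source variable, so that
\begin{equation}
Q^H-Q^E=q_0(z)+V_a\,\Phi(a\sqrt z)^2\;\vec e\cdot\Gamma(\vec x)\vec e .
\label{eq:mean}
\end{equation}
Here $V_a=4\pi a^3/3$, and $q_0$ is the value of the left side in the empty fluid.

The integrand of \eq{f} is the trace of $\Gamma$ against the symmetric part of $\hat{\vec e}\vec n-\frac12\hat{\vec e}\cdot\vec n$. That matrix has eigenvalues $\beta_i=\frac12,-\frac12,-\frac12\hat{\vec e}\cdot\vec n$. Orienting the antennas along its three eigenvectors gives
\begin{equation}
f(z;m)=\frac{1}{V_a\Phi(a\sqrt z)^2}\oint_S\sum_{i=1}^3\beta_i\,(Q_i^H-Q_i^E)\,dS ,
\label{eq:read}
\end{equation}
where $q_0$ has dropped out because $\oint\vec n\,dS=0$. Now $\sum|\beta_i|\le\frac32$, and $|\Phi(a\sqrt z)|\ge1$ for $\Re z\ge0$ by the product formula. Errors of at most $\nu$ in the readings thus change $f$ by at most $\nu|S|/a^3$. Also, each reading is the quadratic form of a contraction, so it is continuous in $\varphi\vec e$ uniformly in $m$. A finite quadrature on $S$, chosen in advance, can therefore replace the integral to any accuracy.

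Taking $a=1$ in \eq{mean} and using the bounds on the readings, we find
\begin{equation}
|f(z;m)|\le\frac{C|S|}{|\Phi(\sqrt z)|^{2}}\le C|S|(1+|z|)^2e^{-2\Re\sqrt z}
\label{eq:decay}
\end{equation}
for $|\arg z|\le3\pi/4$. The last step holds because $\Phi(k)$ has only imaginary zeros and behaves as $3e^k/2k^2$ for large $k$. Throughout, $C$ denotes absolute constants that may change from line to line.

The readings also tolerate errors in the materials. Replace $m$ by $m^{1/2}(1+\Xi)m^{1/2}$, with $\Xi(\vec x)$ complex and $\|\Xi\|<1$, and let $\Re z\ge0$. The resolvent $Y=(\mathcal{KK}^\dagger+z)^{-1}$ changes by $-Yz\Xi(1+zY\Xi)^{-1}Y$. Since $|\lambda+z|^2\ge\lambda^2+|z|^2$, we have $\|zY\|\le1$, and both $\|Y\mathcal K\|^2$ and $\|\mathcal K^\dagger Y\|^2$ are at most $1/(2|z|)$. Each reading is therefore analytic in $\Xi$ and changes by at most
\begin{equation}
\|\Xi\|/(1-\|\Xi\|).
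\label{eq:tol}
\end{equation}

We can now recover the ST at imaginary frequencies. A single model that follows $\varepsilon$ along a whole contour must be dispersive, so we hold the profile fixed instead. For fixed $m$, the function $f(z;m)$ is bounded and analytic for $|\arg z|<3\pi/4$, and it is real for $z>0$. Poisson's formula for the right half-plane gives
\begin{equation}
f(\kappa^2;m)=\frac2\pi\int_0^\infty\frac{\kappa^2\,\Re f(-iy;m)}{\kappa^4+y^2}\,dy .
\label{eq:poisson}
\end{equation}
With $m=\varepsilon_\kappa$, this expresses the integrand of \eq{F} exactly through ohmic data, whatever the dispersion. The kernel is positive and has unit integral, so it does not amplify errors.

Only finitely many frequencies are needed. In the variable $s=\ln y$, the integrand of \eq{poisson} is
\[
\frac1{2\pi}\operatorname{sech}(s-2\ln\kappa)\,[f(-ie^s;m)+f(ie^s;m)].
\]
By \eq{decay} it is analytic and decaying in $|\Im s|\le\pi/4$, and its modulus has integral at most $C|S|$ on each horizontal line. The trapezoidal rule with step $h\le1$ then has error at most $C|S|e^{-\pi^2/2h}$~\cite{trap}. Its nodes and weights are
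\begin{equation}
y_l=e^{lh},\quad w_l(\kappa)=\frac h\pi\operatorname{sech}\ln\frac{y_l}{\kappa^2},\quad\sum_lw_l\le1+\frac h\pi .
\end{equation}
Given $0<\eta\le\delta\le10^{-3}$, we choose $h=\pi^2/[2\ln(1/\eta)]$ and keep the nodes with
\begin{equation}
\eta\delta^2\le y_l\le\ln^2(1/\eta).
\label{eq:band}
\end{equation}
There are $O(\ln^2(1/\eta))$ of them. For $\kappa\ge\delta$, the omitted low nodes have total weight at most $C\eta$, because $w_l\le2hy_l/\pi\kappa^2$. At the omitted high nodes, \eq{decay} gives $|f|\le C|S|e^{-\sqrt{y_l}}\le C|S|\eta$. Thus, for all $\kappa\ge\delta$ and all profiles,
\begin{equation}
\Big|f(\kappa^2;m)-\sum_lw_l(\kappa)\Re f(-iy_l;m)\Big|\le C\eta|S| .
\label{eq:freq}
\end{equation}

It remains to reduce the continuum of models $\varepsilon_\kappa$ to a few. Consider any family of profiles
\begin{equation}
m_\zeta=m_\infty(\vec x)+\int_0^\infty\frac{d\mu_{\vec x}(t)}{\zeta+t},\qquad \zeta>0,
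\label{eq:family}
\end{equation}
with $m_\infty\ge0$ and $\mu_{\vec x}\ge0$. We fix $z>0$ and regard a reading $Q$ as a function of $\zeta$. For complex $\zeta$ with argument $\phi\in(-\pi,\pi)$, the real part of $e^{i\phi/2}m_\zeta$ is at least $\cos(\phi/2)\,m_{|\zeta|}$. The Maxwell operator is then coercive after multiplication by $e^{i\phi/2}$, so $Q$ is analytic off $(-\infty,0]$. Moreover, if $\vec E=G\vec J$ for a real current $\vec J$, then
\[
\Im\langle\vec J,G\vec J\rangle=-z\Im\langle\vec E,m_\zeta\vec E\rangle\ge0\quad\text{for }\Im\zeta>0.
\]
A function that is nonnegative on $(0,\infty)$ and continues analytically to the upper half-plane with $\Im Q\ge0$ is a positive superposition of $\zeta$ and of the functions $\zeta/(\zeta+\lambda)$, $\lambda\ge0$~\cite{SSV}.

To approximate these functions we use Zolotarev's problem. For two disjoint real intervals, let $\mathcal Z_n$ be the minimum, over rational functions $\mathcal R$ of degree at most $n$, of the maximum of $|\mathcal R|$ on the first interval divided by its minimum on the second. If the endpoints have cross-ratio $\gamma>1$, then~\cite{BT}
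\begin{gather}
e^{-\pi^2n/\Lambda(\gamma)}\le\mathcal Z_n\le4e^{-\pi^2n/\Lambda(\gamma)},\label{eq:zol}\\
\Lambda(\gamma)=\pi\frac{K(\sqrt{1-1/\gamma})}{K(1/\sqrt\gamma)}\le\ln16\gamma ,
\end{gather}
where $K(k)$ is the complete elliptic integral of modulus $k$. The optimal $\mathcal R$ has $n$ simple poles inside the second interval. We take the intervals $I=[\zeta_-,\zeta_+]\subset(0,\infty)$ and $[-\infty,0]$, for which $\gamma=\zeta_+/\zeta_-$, and call the poles $-p_j$.

Let $\mathcal W$ be the span of the $n$ functions $\zeta/(\zeta+p_j)$. By partial fractions,
\begin{equation}
\frac{\zeta}{\zeta+\lambda}\Big[1-\frac{\mathcal R(\zeta)}{\mathcal R(-\lambda)}\Big]\in\mathcal W ,
\end{equation}
and likewise $\zeta[1-\mathcal R(\zeta)/\mathcal R(\infty)]\in\mathcal W$. Each term of the superposition is thus approximated on $I$ with relative error at most $\mathcal Z_n$. As $0\le Q\le1$, some element of $\mathcal W$ lies within $\mathcal Z_n$ of $Q$ on $I$.

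We choose nodes $\zeta_1,\ldots,\zeta_n\in I$ that maximize $|\det[\zeta_i/(\zeta_i+p_j)]|$ (Fekete points). By Cramer's rule, the functions $c_j\in\mathcal W$ with $c_j(\zeta_i)=\delta_{ij}$ satisfy $|c_j|\le1$ on $I$. Interpolation at these nodes is exact on $\mathcal W$, so it reproduces $Q$ to within $(n+1)\mathcal Z_n$. Equation~(\ref{eq:read}) with $a=1$ now gives, for $\zeta\in I$ and $\kappa>0$,
\begin{equation}
\Big|f(\kappa^2;m_\zeta)-\sum_jc_j(\zeta)f(\kappa^2;m_{\zeta_j})\Big|\le\frac{(n+1)\mathcal Z_n|S|}{\Phi(\kappa)^2}.
\label{eq:interp}
\end{equation}

We can now assemble the CAC. Let $\kappa_+=\ln(1/\delta)$, and suppose that $\varepsilon_\kappa=m_{\zeta(\kappa)}$ with $\zeta(\kappa)\in I$ for $\delta\le\kappa\le\kappa_+$. Choose the least $n$ with $(n+1)\mathcal Z_n\le\delta$, put $\eta=\delta/(n\kappa_+)$, and define
\begin{equation}
W_{jl}=\int_\delta^{\kappa_+}c_j(\zeta(\kappa))\,w_l(\kappa)\,d\mathcal M_T(\kappa).
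\end{equation}
Our first main result is that \emph{for every geometry and every $T\ge0$,}
\begin{equation}
\Big|F-Tf_0-\sum_{j,l}W_{jl}\Re f(-iy_l;m_{\zeta_j})\Big|\le C\delta|S| ,
\label{eq:main}
\end{equation}
\emph{and errors $\nu$ in the readings change the sum by at most $n\kappa_+\nu|S|/a^3$.}

To see this, note first that the ranges $\kappa<\delta$ and $\kappa>\kappa_+$ each contribute at most $C\delta|S|$ to \eq{F}, by Eqs.~(\ref{eq:mono}) and~(\ref{eq:decay}). In the remaining range we apply \eq{interp}, at a cost of $C\delta|S|$ because $\Phi^{-2}$ is decreasing and integrable. We then apply \eq{freq} to each of the $n$ models, at a cost of $Cn\kappa_+\eta|S|=C\delta|S|$. The claim about reading errors follows from $\sum|W_{jl}|\le n\kappa_+(1+h/\pi)/\pi\le n\kappa_+$.

Two choices of the family are useful. First, for arbitrary materials, we take $\zeta=\kappa^2$ and $m_\zeta=\varepsilon_\kappa$, which has the form of \eq{family} by \eq{KK}. Then $I=[\delta^2,\kappa_+^2]$ and
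\begin{equation}
n\le[2/\pi^2+o(1)]\ln^2(1/\delta).
\end{equation}
Model $j$ has a conductivity proportional to the true permittivity at the imaginary frequency $i\sqrt{\zeta_j}$. The count does not depend on the number of materials, on their resonances or on their contrast, and metals are included. The weights depend only on $\delta$ and $T$, so one set of data serves all temperatures.

Second, suppose that all bodies consist of one isotropic material with $1\le\varepsilon(i\kappa)\le R$, occupying a region with indicator function $\chi$. We take $m_\zeta=1-\chi+\chi/\zeta$, $\zeta(\kappa)=1/\varepsilon(i\kappa)$ and $I=[1/R,1]$, so that
\begin{equation}
n=[\Lambda(R)/\pi^2+o(1)]\ln(1/\delta).
\label{eq:library}
\end{equation}
The models are now copies of the geometry with conductivity contrasts $r_j=1/\zeta_j$. This \emph{library} is built and measured once, and the material enters only through the weights. For both choices, \eq{band} requires $O(\ln^2(1/\delta))$ frequencies, all below $y=[1+o(1)]\ln^2(1/\delta)$.

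The static term $Tf_0$ needs separate treatment, as it does in the time domain~\cite{Pan}. For this term alone we assume that $\kappa^2\varepsilon_\kappa\to0$ uniformly as $\kappa\to0$. This holds for dielectrics and Drude metals but excludes the lossless plasma model. At $z=\kappa^2$ and $m=\varepsilon_\kappa$ the readings are
\begin{align*}
Q^E&=\sup_{\vec u}\big[2\langle\varphi\vec e,\vec u\rangle-\kappa^{-2}\|\curl\vec u\|^2-\langle\vec u,\varepsilon_\kappa\vec u\rangle\big],\\
Q^H&=\sup_{\vec u}\big[2\langle\varphi\vec e,\curl\vec u\rangle-\|\curl\vec u\|^2-\kappa^2\langle\vec u,\varepsilon_\kappa\vec u\rangle\big].
\end{align*}
As $\kappa\to0$, $Q^H$ tends to a limit that is independent of the bodies and drops out of \eq{read}. The quadratic form in $Q^E$ increases, so by monotone convergence of forms~\cite{Simon} $Q^E$ tends to the supremum over curl-free $\vec u$ with the static permittivity. This is $\sigma_0$ times the dc resistance of the antenna in a model of the static permittivity, in which Drude metals become perfect conductors. Hence $f_0$ is given by \eq{read} from one extra dc measurement, with $\Phi=1$ and $Q^H$ omitted. For the library no extra model is needed. The limit $\kappa\to0$ of \eq{interp} gives $f_0$ from dc readings of the same $n$ models, adding an error of at most $T\delta|S|$ to the force.

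Could a cleverer procedure use a smaller library? Our second main result is that \emph{\eq{library} is optimal, including its constant, for every $R>1$.} More precisely, let $r_1,\ldots,r_n>0$ be any contrasts. Allow any finite set of readings from these ohmic models, at any positions and frequencies and with an arbitrarily small nonzero tolerance. Allow also any rule, linear or not, that estimates the $T=0$ force from the readings and the function $\varepsilon(i\kappa)$. We show that for each $\theta\in(0,1)$ the rule errs, for some geometry and some material with $\varepsilon\le R$, by at least
\begin{equation}
c\,|S|\,e^{-\pi^2n/\Lambda(R_\theta)},\quad R_\theta=1+(1-\theta)^2(R-1).
\label{eq:lower}
\end{equation}
Here and below, $c>0$ depends only on $R$ and $\theta$. Since $R_\theta\to R$ as $\theta\to0$, an accuracy $\delta|S|$ requires $n\ge[\Lambda(R)/\pi^2-o(1)]\ln(1/\delta)$.

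The geometry consists of two unit balls with centers a distance $\ell>4$ apart. The surface $S$ is the sphere of radius $2$ about the first ball, and $\hat{\vec e}$ lies along the line of centers. The second ball is solid material of contrast $r$. The first is a fine laminate of that material and vacuum. Put $u=1/(r-1)$. For any $L_1,L_2,L_3\ge0$ with sum $1$, a sequential laminate with material fraction $\theta$ has the effective tensor $\operatorname{diag}(\epsilon(L_1),\epsilon(L_2),\epsilon(L_3))$, where~\cite{Tartar}
\begin{equation}
\epsilon(L)=1+\frac{\theta}{u+(1-\theta)L},
\end{equation}
and its microstructure is independent of $r$. We stack such laminates in layers normal to $x_3$, with a probability density $P(L_1,L_2)$ on the triangle of allowed $L$. Denoting averages over $P$ by bars, the stack has the effective tensor
\begin{equation}
\operatorname{diag}\Big(\overline{\epsilon(L_1)},\ \overline{\epsilon(L_2)},\ 1\big/\,\overline{1/\epsilon(L_3)}\Big).
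\label{eq:stack}
\end{equation}
Let $\varepsilon^0(r)$ be this tensor for the uniform density $P=2$.

We first find a change of $P$ that all $n$ models miss. Let $b=(1-\theta)^2$ and $v=\sqrt{1+b/u}=\sqrt{1+b(r-1)}$, and let $v_j>0$ be the value of $v$ at $r_j$. Define
\begin{equation}
B=\Big(\frac{v-1}{v+1}\Big)^3\prod_{j=1}^n\frac{v-v_j}{v+v_j}.
\end{equation}
As a function of $u$, $B$ is analytic off $[-b,0]$, bounded by $1$, and $O(u^{-3})$ at infinity. Cauchy's formula therefore gives
\begin{equation}
B=\int_0^b\frac{\varrho(t)\,dt}{u+t},\qquad\int_0^b\varrho\,dt=\int_0^bt\varrho\,dt=0,
\end{equation}
with $\varrho$ real and $|\varrho|\le1/\pi$. Define $g$ on $[0,1-\theta]$ by $g''(L)=\varrho((1-\theta)L)$ and $g(0)=g'(0)=0$. The two vanishing moments make $g$ and $g'$ vanish at $1-\theta$ as well, so we may extend $g$ by zero. Let $\psi$ be a fixed smooth function of unit integral, supported in $(0,\theta)$, and set
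\begin{equation}
\Psi=(\partial_1-\partial_2)\,\partial_1\,[g(L_1)\psi(L_2)] ,
\end{equation}
where $\partial_i=\partial/\partial L_i$.

The function $\Psi$ is supported in the triangle and is bounded independently of $n$ and of the $r_j$. Integration by parts shows that it is orthogonal to every function of $L_2$ and to every function of $L_3=1-L_1-L_2$. Its integral over $L_2$ is $g''(L_1)$. Consequently $P=2+\tau\Psi$ is a probability density for $|\tau|\le c$. It changes only the first entry of \eq{stack}, and does so by exactly
\begin{equation}
\alpha=\tau\theta B/(1-\theta).
\label{eq:alpha}
\end{equation}
This change vanishes at every $r_j$.

Next we show that the force does respond to this change. Let $F(r,\alpha)$ be the $T=0$ force when the material has the constant permittivity $r$ and the first ball has the tensor $\varepsilon^0(r)+\alpha\,\vec e_1\vec e_1$. By Eqs.~(\ref{eq:mean}) and~(\ref{eq:tol}), the integrand is analytic in $(r,\alpha)$ near $[1,R]\times\{0\}$ and is bounded there by $C|S|/\Phi(\kappa)^2$. Thus $F$ is analytic, and
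\begin{equation}
F(r,\alpha)-F(r,0)=\alpha\Delta(r)+O(\alpha^2)
\label{eq:taylor}
\end{equation}
uniformly on $[1,R]$, with $\Delta$ analytic.

An isolated ball feels no force, by inversion symmetry. The term in $F$ proportional to $\alpha(r-1)$ is therefore the standard second-order force between two dilute bodies~\cite{Born}, which derives from the energy
\begin{equation}
-\frac{\alpha(r-1)}{2\pi}\int_0^\infty\!\kappa^4d\kappa\iint\sum_iG_{1i}(\kappa^2;1)^2\,d\vec x\,d\vec x' .
\end{equation}
Here $\vec x$ and $\vec x'$ run over the two balls, and $G_{1i}$ is the vacuum GF between them. The integral is strictly positive and tends to zero as $\ell\to\infty$, so its derivative in $\ell$ is nonzero for some $\ell>4$. We fix this $\ell$. Then $\Delta'(1)\ne0$, and $\Delta$ has a finite number $q$ of zeros in $[1,R]$, counted with multiplicity.

As $r$ covers $[1,R]$, $v$ covers $[1,V]$ with $V^2=R_\theta$. Factoring out the zeros of $\Delta$ gives $|B|\Delta^2\ge c|\tilde B|$, where $\tilde B$ is a product of $N=n+3+2q$ factors $(v-v')/(v+v')$ with $v'>0$. Because $\tilde B(-v)=1/\tilde B(v)$, the square of $\max_{[1,V]}|\tilde B|$ is at least the Zolotarev number $\mathcal Z_N$ of $[1,V]$ and $[-V,-1]$. These intervals have $\gamma=(1+V)^2/4V$, and Landen's transformation gives $\Lambda(\gamma)=\Lambda(V^2)/2$. By the lower bound in \eq{zol}, there is therefore an $r_*\in[1,R]$ at which
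\begin{equation}
|B|\Delta^2\ge c\,e^{-\pi^2n/\Lambda(R_\theta)} .
\label{eq:big}
\end{equation}
At $r_*$ we choose $\tau$ so that $|\alpha|=c'\min(|B|,|\Delta|)$. For a small enough constant $c'$, this choice is allowed by \eq{alpha}, and the remainder in \eq{taylor} is at most half the leading term. Since $B$ and $\Delta$ are bounded, the force then changes by at least $\frac12|\alpha\Delta|\ge c|B|\Delta^2$.

To finish the argument we pass from effective tensors to actual bodies. For each of the two densities $P$, a diagonal sequence of ever finer two-phase laminates $m_k$ converges in the sense of homogenization ($H$-convergence) to \eq{stack}, simultaneously at $r_1,\ldots,r_n$ and $r_*$. For $z>0$ and a fixed antenna current $\vec J$, the fields $\vec E_k=G(z;m_k)\vec J$ and their curls are bounded in $L^2$, and $\nabla\cdot(m_k\vec E_k)=\nabla\cdot\vec J/z$ is fixed. By the div--curl characterization of $H$-convergence~\cite{Tartar}, the weak limits of $\vec E_k$ and $m_k\vec E_k$ are related by the effective tensor. The readings thus converge to those of the homogenized system, and the same argument applies at dc. Vitali's theorem and \eq{spec} extend the convergence to $z=-iy$, and \eq{decay} allows us to pass to the limit in the force.

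We obtain in this way two actual geometries whose readings agree within the tolerance in all $n$ models, but whose forces for $\varepsilon=r_*$ differ by at least a constant times the right side of \eq{big}. The same data are consistent with both, so any rule errs by at least half the difference on one of them. As $|S|=16\pi$ is fixed, this proves \eq{lower}.

We now consider what these results imply for an experiment. In SI units, a model whose clearance $d$ is scaled up to $D$ has $y=\mu_0\sigma_0\xi D^2$. For the salt water considered in Ref.~\cite{RMJJ}, with $\sigma_0\approx5$~S/m and relative permittivity $\varepsilon_s\approx80$, a clearance $D=0.3$~m puts $y=1$ at about $0.28$~MHz. The displacement current that we neglected is a material error $\Xi=-i\xi\varepsilon_0\varepsilon_s/\sigma_0$ in the fluid, of size about $2.5\times10^{-4}y$, and it is no larger in bodies with a shorter charge-relaxation time. By \eq{tol} it counts as a reading error, as does any error in the conductivities. At fixed $y$ it falls as $(\sigma_0D)^{-2}$, so a larger or more conductive model reduces it. The library itself is small. For $R=12$, roughly the value for silicon, six models already bring the factor $(n+1)\mathcal Z_n$ in \eq{interp} below $4\times10^{-4}$.

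Dispersion and temperature can thus be moved out of the hardware of a CAC and into a table of weights, with no need for metamaterials. Our bounds are absolute, on the scale $\hbar c|S|/d^4$, so a force far below this scale calls for a correspondingly small $\delta$. We have treated the antennas as impressed currents and have not optimized the number of antenna positions. The optimality result concerns libraries of ohmic models for a single material. Whether the $\ln^2(1/\delta)$ models used for many-material structures are also necessary remains open.

\begin{thebibliography}{99}

\bibitem{casimir} H.~B.~G. Casimir, Proc. K. Ned. Akad. Wet. \textbf{51}, 793 (1948).

\bibitem{Lifshitz} E.~M. Lifshitz and L.~P. Pitaevskii, \emph{Statistical Physics, Part 2} (Pergamon, Oxford, 1980).

\bibitem{RMJJ} A.~W. Rodriguez, A.~P. McCauley, J.~D. Joannopoulos, and S.~G. Johnson, arXiv:0903.0599; Proc. Natl. Acad. Sci. USA \textbf{107}, 9531 (2010).

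\bibitem{time} A.~W. Rodriguez, A.~P. McCauley, J.~D. Joannopoulos, and S.~G. Johnson, Phys. Rev. A \textbf{80}, 012115 (2009), arXiv:0904.0267.

\bibitem{Pan} K.~Pan, A.~P. McCauley, A.~W. Rodriguez, M.~T.~H. Reid, J.~K. White, and S.~G. Johnson, arXiv:1011.4727.

\bibitem{BM} D.~J. Bergman, Phys. Rep. \textbf{43}, 377 (1978); G.~W. Milton, J. Appl. Phys. \textbf{52}, 5286 (1981); K.~Golden and G.~Papanicolaou, Commun. Math. Phys. \textbf{90}, 473 (1983).

\bibitem{MMP} O.~Mattei, G.~W. Milton, and M.~Putinar, arXiv:2007.13964 and arXiv:2207.09932.

\bibitem{Krylov} V.~Druskin, L.~Knizhnerman, and M.~Zaslavsky, SIAM J. Sci. Comput. \textbf{31}, 3760 (2009); S.~Massei and L.~Robol, BIT Numer. Math. \textbf{61}, 237 (2021).

\bibitem{trap} L.~N. Trefethen and J.~A.~C. Weideman, SIAM Rev. \textbf{56}, 385 (2014), Theorem 5.1.

\bibitem{SSV} R.~L. Schilling, R.~Song, and Z.~Vondra\v{c}ek, \emph{Bernstein Functions}, 2nd ed. (de Gruyter, Berlin, 2012), Theorem 6.2.

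\bibitem{BT} B.~Beckermann and A.~Townsend, SIAM J. Matrix Anal. Appl. \textbf{38}, 1227 (2017), arXiv:1609.09494, Sec.~3. The bounds are given there for symmetric intervals and carry over by M\"obius invariance. The lower bound is due to A.~A. Gon\v{c}ar, Math. USSR Sb. \textbf{7}, 623 (1969).

\bibitem{Simon} B.~Simon, J. Funct. Anal. \textbf{28}, 377 (1978).

\bibitem{Tartar} L.~Tartar, \emph{The General Theory of Homogenization} (Springer, Berlin, 2009). For the lamination formulas, see also G.~W. Milton, \emph{The Theory of Composites} (Cambridge University Press, 2002), Chap.~9.

\bibitem{Born} C.~Raabe and D.-G. Welsch, arXiv:quant-ph/0602059; M.~Kr\"uger, G.~Bimonte, T.~Emig, and M.~Kardar, Phys. Rev. B \textbf{86}, 115423 (2012).

\end{thebibliography}

\end{document}
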